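\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Prestrained plates by harmonic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Lewicka and Sch\"affner that the elastic energy of an incompatibly prestrained plate, divided by the square of the thickness, $\Gamma$-converges to a bending energy. The hypotheses are the original ones. We use neither the geometric rigidity estimate nor Korn's inequality. Compactness and the lower bound come from one harmonic replacement on the whole plate and a pointwise inequality for its squared strain. The recovery sequence is a convolution at the scale of the thickness. We also recover the characterization of the quadratic energy scaling by three Riemann curvatures.
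\end{abstract}

\maketitle

\section{Introduction}

A thin sheet that grows or swells unevenly may be left with no stress-free shape, and it then relieves part of its stress by bending. In non-Euclidean elasticity the swelling is recorded by a Riemannian metric, and a deformation is charged for its failure to be an orientation preserving isometry. One asks what remains of this energy as the thickness tends to zero.

We work in the setting of \cite{BLS}. The midplate $\Omega\subset\R^2$ is a bounded, smooth, simply connected domain, and the plate is $\Omega^h=\Omega\times(-\frac h2,\frac h2)$, with points $x=(x',x_3)$. The metric $G=G(x')\in\R^{3\times3}$ is symmetric, positive definite and smooth on $\bar\Omega$. With $A=\sqrt G$, the energy is:
\begin{equation}\label{energy}
E^h(u)=\frac1h\int_{\Omega^h}W(\nabla u\,A^{-1})\,\mathrm dx,
\qquad u\in W^{1,2}(\Omega^h,\R^3).
\end{equation}
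The density $W:\R^{3\times3}\to[0,\infty]$ is Borel, is of class $\mathcal C^2$ near $SO(3)$, and satisfies, for all $F\in\R^{3\times 3}$ and $R\in SO(3)$:
\begin{equation}\label{cond}
W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\ge c\dist^2(F,SO(3)).
\end{equation}

Bhattacharya, Lewicka and Sch\"affner identified the $\Gamma$-limit of $h^{-2}E^h$ \cite[Theorems 2.1 and 3.1]{BLS}, and determined when $\inf E^h\ge ch^2$ \cite[Theorem 5.1]{BLS}. The case $G=\Id$ is due to Friesecke, James and M\"uller \cite{FJM}, and the case $Ge_3=e_3$ to Lewicka and Pakzad \cite{LP}. Related and more general limits are found in \cite{KS,PG}.

All proofs known to us apply the geometric rigidity estimate of \cite{FJM} on sets of diameter about $h$, and then assemble the local rotations into a field on the midplate. That estimate is a substantial theorem. Its original proof combines truncation and harmonic replacement with Korn's inequality, a covering and a weighted Poincar\'e inequality. Recent proofs use a Whitney covering and a weighted Poincar\'e inequality \cite{Conti}, singular integrals and Korn's inequality \cite{CDM}, or qualitative rigidity and a John--Nirenberg argument \cite{Borken}. For the upper bound, \cite{FJM,LP,BLS} use a Lusin-type approximation of second order.

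\medskip

We reprove the three theorems of \cite{BLS} named above.

First, in Theorem \ref{lower}, we obtain compactness and the lower bound without constructing a field of rotations. We replace the deformation by a single $G$-harmonic map $w$ on $\Omega^h$. The assumption $E^h\le Ch^2$ says that the total squared strain is at most a multiple of $h^3$, the volume of one cube of side $h$. This yields the crude bound $|\nabla^2w|\le C/h$ at all points well inside the plate. That bound suffices to absorb the nonlinear term in the Bochner formula for the squared strain, and one integration by parts gives the sharp estimate of $\nabla^2w$. No estimate near the boundary is needed.

Second, in Theorem \ref{upper}, we show that mollifying the usual ansatz at scale $h$ already produces a recovery sequence, even when $W$ is infinite away from $SO(3)$.

Third, in Theorem \ref{curv}, we read off the curvature criterion from a linear system for the limiting frame.

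\medskip

Several ingredients are borrowed. Truncation followed by harmonic replacement through Piola's identity opens the rigidity proof in \cite{FJM}; versions with a metric are in \cite{LP,KMS}. A Bochner formula also appears in \cite{FJM}, for $|\nabla w|^2$, where it gives a non-sharp bound that is then improved by Korn's inequality. The closest estimate to our Lemma \ref{approx} is the weighted bound on the second derivatives of a harmonic replacement in the work of Conti, Dolzmann and M\"uller \cite{CDM}. Truncation on thin domains by reflection is taken from \cite{MMS}. The cut-off in the Taylor expansion and the quadratic ansatz follow \cite{FJM,BLS}. That mollifications of a planar $W^{1,2}$ map stay uniformly close to its target was observed by Schoen and Uhlenbeck \cite{SU}. The invariant form of the curvature criterion is due to Maor and Shachar \cite{MS}. Our contribution is the direct route from these ingredients to the $\Gamma$-limit, which bypasses the rigidity theorem.

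\medskip

Part A contains the lower bound (section 2) and the upper bound (section 3). Part B consists of section 4, on the curvature criterion.

We write $F_{2\times2}$ for the upper left block of a matrix $F$, and $\sym F=\frac12(F+F^T)$. Latin indices range over $1,2,3$ and Greek ones over $1,2$. We take $0<h\le\frac12$, and the positive constants $c,C$ never depend on $h$.

\bigskip
\begin{center}{\bf Part A: The $\Gamma$-limit}\end{center}

\section{The limiting energy: compactness and the lower bound}

Call $y\in W^{2,2}(\Omega,\R^3)$ \emph{admissible} if $(\nabla y)^T\nabla y=G_{2\times2}$. Such a $y$ has a unique \emph{frame} $Q=[\partial_1y,\partial_2y,\vec b]$ with $QA^{-1}\in SO(3)$, given by:
\begin{equation}\label{b}
\vec b=(\nabla y)(G_{2\times2})^{-1}\begin{bmatrix}G_{13}\\G_{23}\end{bmatrix}
+\frac{\sqrt{\det G}}{\sqrt{\det G_{2\times2}}}\,\vec N,
\qquad
\vec N=\frac{\partial_1y\times\partial_2y}{\sqrt{\det G_{2\times2}}}.
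\end{equation}
Indeed, $\langle\vec b,\partial_\alpha y\rangle=G_{\alpha3}$ fixes the tangential part of $\vec b$, and $\det Q=\sqrt{\det G}$ fixes its normal part. Then $Q^TQ$ and $G$ have equal determinants and can differ only in the last diagonal entry, so they coincide. Since $W^{1,2}\cap L^\infty(\Omega)$ is an algebra, it contains the components of $\vec N$ and $\vec b$.

Define the quadratic forms and the bending energy:
\begin{equation}\label{IG}
\begin{gathered}
\cQ_3(F)=D^2W(\Id)(F,F),\qquad \cQ_G(x',F)=\cQ_3(A^{-1}FA^{-1}),\\
\cQ_2(x',H)=\min\big\{\cQ_G(x',F);\ F\in\R^{3\times3},\ F_{2\times2}=H\big\},\\
\cI_G(y)=\frac1{24}\int_\Omega\cQ_2\big(x',(\nabla y)^T\nabla\vec b\big)\,\mathrm dx'.
\end{gathered}
\end{equation}
By \eqref{cond}, each form depends only on the symmetric part of its argument and is positive definite on symmetric matrices.

\begin{theorem}\label{lower}
Let $u^h\in W^{1,2}(\Omega^h,\R^3)$ satisfy $E^h(u^h)\le Ch^2$ along a sequence $h\to0$, and put $y^h(x',x_3)=u^h(x',hx_3)-\fint_{\Omega^h}u^h$. Then there is $y\in W^{2,2}(\Omega,\R^3)$ such that:
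\begin{itemize}
\item[(i)] a subsequence of $y^h$ converges to $y$ strongly in $W^{1,2}(\Omega^1,\R^3)$;
\item[(ii)] $y$ is admissible, and so $\vec N,\vec b\in W^{1,2}\cap L^\infty(\Omega,\R^3)$;
\item[(iii)] $\displaystyle\liminf_{h\to0}h^{-2}E^h(u^h)\ge\cI_G(y)$.
\end{itemize}
\end{theorem}

We measure the strain of a matrix $F$ at a point $x'$ in two ways:
$$D(F)=\dist(FA^{-1},SO(3)),\qquad \cS(F)=\tfrac12(F^TF-G).$$
Write $FA^{-1}=R(\Id+H)$ with $R\in SO(3)$ and $|H|=D(F)$. Then $W(FA^{-1})=W(\Id+H)$ and $A^{-1}\cS(F)A^{-1}=\sym H+\frac12H^TH$. Hence, uniformly in $x'$:
\begin{gather}
|F|\le C(1+D(F)),\qquad |\cS(F)|\le C\big(D(F)+D(F)^2\big),\label{growth}\\
W(FA^{-1})=\tfrac12\cQ_G(x',\cS(F))+o\big(D(F)^2\big)\quad\text{as }D(F)\to0.\label{taylor}
\end{gather}

Besides basic Sobolev space theory, Part A uses three classical facts.

\smallskip

\noindent{\bf (T)} \emph{Lipschitz truncation} (\cite[Section 6.6.3]{EG}; in this form \cite[Proposition A.1]{FJM}). Let $U$ be a bounded Lipschitz domain, $f\in W^{1,2}(U,\R^3)$ and $\lambda>0$. There is a Lipschitz map $\tilde f$ with:
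$$|\nabla\tilde f|\le C_U\lambda,\qquad
\int_U|\nabla f-\nabla\tilde f|^2\le C_U\int_{\{|\nabla f|>\lambda\}}|\nabla f|^2.$$

\noindent{\bf (P)} \emph{Piola's identity.} For a Lipschitz map $v$ one has $\Div\cof\nabla v=0$ in distributions.

\smallskip

\noindent{\bf (E)} \emph{Interior regularity} (\cite[Theorem 8.10]{GT}, with the Sobolev embedding and scaling). Let $a$ be smooth and uniformly positive definite on $B_r(x)\subset\R^3$, where $r\le1$. Every $W^{1,2}$ solution of $\Div(a\nabla f)=0$ is smooth, and:
$$|\nabla f(x)|+r|\nabla^2f(x)|\le C\Big(\fint_{B_r(x)}|\nabla f|^2\Big)^{1/2},$$
where $C$ depends only on the ellipticity constant and the $\mathcal C^3$ norm of $a$.

\smallskip

The following lemma takes the place of geometric rigidity. For $\delta>0$, let $\Omega^h_\delta=\{x\in\Omega^h;\ \dist(x,\partial\Omega^h)>\delta h\}$.

\begin{lemma}\label{approx}
Let $u\in W^{1,2}(\Omega^h,\R^3)$ and $\int_{\Omega^h}D(\nabla u)^2\le Kh^3$. There is $w\in W^{1,2}\cap\mathcal C^\infty(\Omega^h,\R^3)$ such that, for every $\delta\in(0,\frac12)$:
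$$\int_{\Omega^h}|\nabla u-\nabla w|^2\le Ch^3,\qquad
\int_{\Omega^h_\delta}|\nabla^2w|^2\le C_\delta h.$$
The constants depend only on $\Omega$, $G$, $K$ and, in the second bound, $\delta$.
\end{lemma}

\begin{proof}
{\bf 1.} Fix $\lambda$ so that $|F|\le CD(F)$ whenever $|F|>\lambda$. Extend $u$ by even reflections to a map that is $2h$-periodic in $x_3$, and apply (T) on $U=\Omega\times(-2,2)$. Since $U$ meets at most $C/h$ copies of the plate, $\int_U|\nabla u-\nabla\tilde u|^2\le Ch^2$. Also, $U$ contains at least $1/h$ disjoint translates $\Omega^h+2khe_3$, $k\in\mathbb Z$. Choosing the one with the least error and translating back, we get a Lipschitz map $v$ on $\Omega^h$ with:
$$|\nabla v|\le C,\qquad \int_{\Omega^h}|\nabla u-\nabla v|^2\le Ch^3,
\qquad\text{hence}\qquad \int_{\Omega^h}D(\nabla v)^2\le Ch^3.$$

\medskip

{\bf 2.} Put $a=\sqrt{\det G}\,G^{-1}$. If $D(F)=0$ then $\cof F=Fa$, and so $|Fa-\cof F|\le CD(F)$ for $F$ in a bounded set. Let $w$ solve:
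$$\Div(\nabla w\,a)=0\ \text{ in }\Omega^h,\qquad z=v-w\in W^{1,2}_0(\Omega^h,\R^3).$$
This equation and (P) give:
$$c\int_{\Omega^h}|\nabla z|^2\le\int_{\Omega^h}\langle\nabla z\,a:\nabla z\rangle
=\int_{\Omega^h}\langle\nabla v\,a-\cof\nabla v:\nabla z\rangle
\le C\int_{\Omega^h}D(\nabla v)|\nabla z|.$$
Thus $\int_{\Omega^h}|\nabla z|^2\le Ch^3$. This proves the first bound of the lemma, and also:
\begin{equation}\label{Dw}
\int_{\Omega^h}D(\nabla w)^2\le Ch^3.
\end{equation}

From now on constants may depend on $\delta$. By \eqref{growth} and \eqref{Dw}, the mean of $|\nabla w|^2$ is bounded by $C$ on every ball of radius $\delta h/2$ in $\Omega^h$. Therefore (E) yields:
\begin{equation}\label{crude}
|\nabla w|\le C,\qquad |\nabla^2w|\le C/h\qquad\text{in }\Omega^h_{\delta/2}.
\end{equation}

\medskip

{\bf 3.} Let $g=\cS(\nabla w)$. We claim that in $\Omega^h_{\delta/2}$:
\begin{equation}\label{chris}
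|\nabla^2w|\le C\big(1+|\nabla g|+|g|/h\big).
\end{equation}
The matrix $m=(\nabla w)^T\nabla w=G+2g$ obeys Christoffel's identity:
$$2\langle\partial_kw,\partial_{ij}w\rangle=\partial_im_{jk}+\partial_jm_{ik}-\partial_km_{ij}.$$
Fix $\epsilon>0$ so that $|g|\le\epsilon$ implies $m\ge\frac12G$. Where $|g|\le\epsilon$, the inverse of $\nabla w$ is bounded, and the identity gives $|\nabla^2w|\le C(1+|\nabla g|)$. Where $|g|>\epsilon$, \eqref{crude} gives $|\nabla^2w|\le C|g|/h$. This proves \eqref{chris}.

\medskip

{\bf 4.} Let $L=\sum a_{ij}\partial_{ij}$. Differentiating the equation $Lw=-\sum(\partial_ia_{ij})\partial_jw$ shows that $|L\nabla w|\le C(1+|\nabla^2w|)$ in $\Omega^h_{\delta/2}$. By the product rule and \eqref{crude}:
$$|Lg|\le C\big(1+|\nabla^2w|^2\big)\le C\big(1+|\nabla^2w|/h\big).$$
Consequently:
$$L|g|^2=2\sum a_{ij}\langle\partial_ig:\partial_jg\rangle+2\langle g:Lg\rangle
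\ge c|\nabla g|^2-C|g|-C\frac{|g|}{h}|\nabla^2w|.$$
Bound $|\nabla g|^2$ from below by \eqref{chris}, and absorb the last term by Young's inequality. We obtain the key inequality:
\begin{equation}\label{bochner}
c|\nabla^2w|^2\le L|g|^2+C\Big(1+\frac{|g|^2}{h^2}\Big)\qquad\text{in }\Omega^h_{\delta/2}.
\end{equation}
Take $\eta\in\mathcal C_c^\infty(\Omega^h_{\delta/2},[0,1])$ with $\eta=1$ on $\Omega^h_\delta$ and $h|\nabla\eta|+h^2|\nabla^2\eta|\le C$. Multiply \eqref{bochner} by $\eta$ and integrate by parts twice. Since $|\sum\partial_{ij}(a_{ij}\eta)|\le C/h^2$, we get:
$$\int_{\Omega^h_\delta}|\nabla^2w|^2\le C|\Omega^h|+\frac C{h^2}\int_{\Omega^h_{\delta/2}}|g|^2\le Ch.$$
In the last step we used \eqref{Dw} and the bound $|g|\le CD(\nabla w)$, which follows from \eqref{growth} and \eqref{crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
{\bf 1.} Pass to a subsequence along which $h^{-2}E^h(u^h)$ tends to its lower limit. Further subsequences are not relabeled. By \eqref{cond}, Lemma \ref{approx} applies to $u^h$ and gives maps $w^h$. On $\Omega^1$, define:
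$$F^h=\nabla u^h(x',hx_3),\qquad V^h=\nabla w^h(x',hx_3),\qquad Z^h=\frac{F^h-V^h}{h}.$$
The sequences $D(F^h)/h$, $Z^h$ and $V^h$ are bounded in $L^2(\Omega^1)$. For $\omega\Subset\Omega$, $0<t<\frac12$ and all small $h$, the lemma also gives:
$$\int_{\omega\times(-t,t)}|\partial_1V^h|^2+|\partial_2V^h|^2+h^{-2}|\partial_3V^h|^2\le C_t,$$
with $C_t$ independent of $\omega$. Hence we may assume that $Z^h\rightharpoonup Z$ in $L^2(\Omega^1)$, and that $V^h\to Q$ weakly in $W^{1,2}_{loc}(\Omega^1)$ and strongly in $L^2_{loc}(\Omega^1)$. The limit $Q$ does not depend on $x_3$. Taking $t=\frac14$ and exhausting $\Omega$ shows that $Q\in W^{1,2}(\Omega,\R^{3\times 3})$.

Now $F^h\to Q$ in $L^2_{loc}(\Omega^1)$. By \eqref{growth} the functions $|F^h|^2$ are equi-integrable, so the convergence holds in $L^2(\Omega^1)$, and $D(Q)=0$. Therefore:
$$\nabla y^h=[F^he_1,F^he_2,hF^he_3]\to[Qe_1,Qe_2,0]\quad\text{in }L^2(\Omega^1).$$
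By Poincar\'e's inequality, $y^h$ converges in $W^{1,2}(\Omega^1)$ to an admissible $y$ whose frame is $Q$. This proves (i) and (ii).

\medskip

{\bf 2.} Let $S^h=\cS(F^h)/h$ on the set $\{D(F^h)\le\sqrt h\}$, and $S^h=0$ elsewhere. By \eqref{growth}, $S^h$ is bounded in $L^2(\Omega^1)$, so we may assume $S^h\rightharpoonup S$. Off that set $|\cS(F^h)|\le CD(F^h)^2/\sqrt h$, whence:
\begin{equation}\label{L1}
\|\cS(F^h)/h-S^h\|_{L^1(\Omega^1)}\le C\sqrt h.
\end{equation}
By $W\ge0$, \eqref{taylor} and weak lower semicontinuity:
\begin{equation}\label{lsc}
\lim_{h\to0}\frac{E^h(u^h)}{h^2}\ge\liminf_{h\to0}\frac12\int_{\Omega^1}\cQ_G(x',S^h)
\ge\frac12\int_{\Omega^1}\cQ_2(x',S_{2\times2}).
\end{equation}

\medskip

{\bf 3.} It remains to compute $\partial_3S_{2\times2}$. We have:
$$\frac{\cS(F^h)}h=\frac{\cS(V^h)}h+\sym\big((V^h)^TZ^h\big)+\frac h2(Z^h)^TZ^h.$$
In view of \eqref{L1}, it follows that $\cS(V^h)/h\to S-\sym(Q^TZ)$ in distributions. Both $V^h$ and $Z^h$ are rescaled gradients, so:
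$$\partial_3V^he_\alpha=h\,\partial_\alpha V^he_3,\qquad \partial_3Z^he_\alpha=h\,\partial_\alpha Z^he_3.$$
By the second identity $\partial_3Ze_\alpha=0$, and so $(Q^TZ)_{2\times2}$ does not depend on $x_3$. By the first:
$$\partial_3\frac{\cS(V^h)_{\alpha\beta}}h
=\frac12\Big(\langle\partial_\alpha V^he_3,V^he_\beta\rangle+\langle V^he_\alpha,\partial_\beta V^he_3\rangle\Big).$$
Each product has one weakly and one strongly convergent factor in $L^2_{loc}$. Passing to the limit gives $\partial_3S_{2\times2}=\sym((\nabla y)^T\nabla\vec b)$, that is:
$$S_{2\times2}=S_0(x')+x_3\sym\big((\nabla y)^T\nabla\vec b\big)$$
for some $S_0\in L^2(\Omega,\R^{2\times2})$. Insert this in \eqref{lsc}. The mixed term is odd in $x_3$, the term in $S_0$ is nonnegative, and $\int_{-1/2}^{1/2}x_3^2\,\mathrm dx_3=\frac1{12}$. This proves (iii).
\end{proof}

\section{The limiting energy: mollification and the upper bound}

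The next theorem completes the identification of the $\Gamma$-limit as $\cI_G$, extended by $+\infty$ to maps that are not admissible.

\begin{theorem}\label{upper}
For every admissible $y$ there are $u^h\in W^{1,2}(\Omega^h,\R^3)$ such that:
\begin{itemize}
\item[(i)] $u^h(x',hx_3)\to y$ strongly in $W^{1,2}(\Omega^1,\R^3)$;
\item[(ii)] $\displaystyle\lim_{h\to0}h^{-2}E^h(u^h)=\cI_G(y)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{min}
If an admissible map exists, then $\cI_G$ attains its minimum and $h^{-2}\inf E^h\to\min\cI_G$. Otherwise $h^{-2}\inf E^h\to\infty$.
\end{corollary}

\begin{proof}
Theorem \ref{upper} gives $\limsup h^{-2}\inf E^h\le\inf\cI_G$. If $\ell=\liminf h^{-2}\inf E^h$ is finite, then Theorem \ref{lower}, applied to almost minimizers, gives an admissible $y$ with $\cI_G(y)\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
{\bf 1.} Let $Q$ be the frame of $y$. We choose $\vec d\in L^2(\Omega,\R^3)$ so that $P=[\partial_1\vec b,\partial_2\vec b,\vec d]$ satisfies:
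\begin{equation}\label{opt}
\cQ_G(x',Q^TP)=\cQ_2\big(x',(\nabla y)^T\nabla\vec b\big).
\end{equation}
To do so, let $M(x')$ be the symmetric part of a minimizer in the definition of the right hand side. It is unique, and depends linearly on $(\nabla y)^T\nabla\vec b$ with coefficients continuous on $\bar\Omega$. Define $\vec d$ by:
$$Q^T\vec d=\big(2M_{13}-\langle\vec b,\partial_1\vec b\rangle,\ 2M_{23}-\langle\vec b,\partial_2\vec b\rangle,\ M_{33}\big)^T.$$
Then $\sym(Q^TP)=M$, and $\vec d\in L^2$ because $Q^{-1}$ is bounded.

Extend $y$, $\vec b$ and $\vec d$ to $\R^2$, in $W^{2,2}$, $W^{1,2}$ and $L^2$ respectively. This extends $Q$ in $W^{1,2}$ and $P$ in $L^2$. For $\phi\in\mathcal C_c^\infty(B_1)$, where $B_1\subset\R^2$, write $\phi_h=h^{-2}\phi(\cdot/h)$. Fix an even $\rho\in\mathcal C_c^\infty(B_1)$ with $\int\rho=1$, and define:
$$u^h(x',x_3)=\rho_h*y+x_3\,\rho_h*\vec b+\frac{x_3^2}2\,\rho_h*\vec d.$$
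Then (i) holds by the standard properties of convolution, and $F^h=\nabla u^h(x',hx_3)$ equals:
\begin{equation}\label{Fh}
F^h=\rho_h*Q+hx_3\,\rho_h*P+\frac{hx_3^2}2\big[(\partial_1\rho)_h*\vec d,\ (\partial_2\rho)_h*\vec d,\ 0\big].
\end{equation}

\medskip

{\bf 2.} We claim that:
\begin{equation}\label{two}
\frac{F^h-Q}h\to x_3P\ \text{ in }L^2(\Omega^1),\qquad D(F^h)\to0\ \text{ uniformly in }\Omega^1.
\end{equation}
The operators $f\mapsto(\rho_h*f-f)/h$ are uniformly bounded from $W^{1,2}(\R^2)$ to $L^2(\R^2)$. They tend to $0$ on test functions because $\rho$ is even, and hence on all of $W^{1,2}(\R^2)$. Moreover $\phi_h*f\to(\int\phi)f$ in $L^2$ for $f\in L^2$, and $\int\partial_\alpha\rho=0$. The first claim now follows from \eqref{Fh}.

For $f\in L^2(\R^2)$ put $\mu_h(f)=\sup_{x'}\|f\|_{L^2(B_h(x'))}$. This tends to $0$ with $h$, and the Cauchy--Schwarz inequality gives $h|\phi_h*f|\le C\mu_h(f)$. Thus $F^h-\rho_h*Q\to0$ uniformly. Next, let $x'\in\Omega$. We have $QA^{-1}\in SO(3)$ a.e.\ on $\Omega\cap B_h(x')$, a set of measure at least $ch^2$, and $A^{-1}$ is Lipschitz. Averaging over this set and using Poincar\'e's inequality on the disc, we find at $x'$:
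$$D(\rho_h*Q)\le Ch+C\fint_{B_h(x')}\big|Q(\xi)-(\rho_h*Q)(x')\big|\,\mathrm d\xi
\le Ch+C\mu_h(\nabla Q).$$
This proves the second claim.

\medskip

{\bf 3.} By \eqref{two}, $F^h$ is uniformly bounded and tends to $Q$ in measure. Therefore:
$$\frac{\cS(F^h)}h=\sym\Big(\frac{(F^h+Q)^T}2\,\frac{F^h-Q}h\Big)\to x_3\sym(Q^TP)
\quad\text{in }L^2(\Omega^1).$$
Also, $D(F^h)/h\le C|F^h-Q|/h$ is bounded in $L^2(\Omega^1)$. Since $D(F^h)\to0$ uniformly, \eqref{taylor} applies on all of $\Omega^1$. With \eqref{opt} it gives:
\[
\lim_{h\to0}\frac{E^h(u^h)}{h^2}=\frac12\int_{\Omega^1}x_3^2\,\cQ_G(x',Q^TP)\,\mathrm dx=\cI_G(y).\qedhere
\]
\end{proof}

\bigskip
\begin{center}{\bf Part B: The energy scaling}\end{center}

\section{A criterion for bending: the curvatures of $G$}

Let $\Gamma^s_{ij}$ be the Christoffel symbols of $G$. The convention of \cite{BLS} for the curvature is:
$$R^s_{ijk}=\partial_j\Gamma^s_{ik}-\partial_k\Gamma^s_{ij}
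+\sum_m\big(\Gamma^s_{jm}\Gamma^m_{ik}-\Gamma^s_{km}\Gamma^m_{ij}\big),
\qquad R_{sijk}=\sum_mG_{sm}R^m_{ijk}.$$

\begin{theorem}\label{curv}
The following are equivalent:
\begin{itemize}
\item[(i)] $R^3_{112}=R^3_{221}=R_{1212}=0$ throughout $\Omega$;
\item[(ii)] $\cI_G(y)=0$ for some admissible $y$;
\item[(iii)] there is no $c>0$ such that $\inf E^h\ge ch^2$ for all small $h$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Corollary \ref{min}. To compare (i) and (ii), introduce the matrices $\Gamma_\alpha=[\Gamma^s_{\alpha i}]_{s,i}$, which satisfy:
\begin{equation}\label{LC}
\partial_\alpha G=G\Gamma_\alpha+\Gamma_\alpha^TG,\qquad \Gamma_1e_2=\Gamma_2e_1,
\end{equation}
and put $\cR=\partial_1\Gamma_2-\partial_2\Gamma_1+\Gamma_1\Gamma_2-\Gamma_2\Gamma_1=[R^s_{i12}]_{s,i}$.

\medskip

{\bf 1.} Condition (i) is equivalent to $\cR=0$. Indeed, (i) says that $\cR_{31}=\cR_{32}=(G\cR)_{12}=0$, and $G\cR=[R_{si12}]_{s,i}$ is skew-symmetric. So (i) implies $G_{2\times2}\cR_{2\times2}=(G\cR)_{2\times2}=0$, and the first two columns of $\cR$ vanish. Then $G\cR$ is skew-symmetric of rank at most one, hence zero. The converse is immediate.

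\medskip

{\bf 2.} An admissible $y$ has $\cI_G(y)=0$ if and only if its frame solves:
\begin{equation}\label{frame}
\partial_\alpha Q=Q\Gamma_\alpha,\qquad\alpha=1,2.
\end{equation}
To see this, let $T_\alpha=Q^T\partial_\alpha Q-G\Gamma_\alpha$, so that \eqref{frame} reads $T_1=T_2=0$. By \eqref{LC}, each $T_\alpha$ is skew-symmetric and $T_1e_2=T_2e_1$. It follows that $(T_\alpha)_{2\times2}=0$, and that $(T_\alpha)_{\beta3}$ is symmetric in $\alpha,\beta$. Since $\partial_3G=0$:
$$(T_\alpha)_{\beta3}=\langle\partial_\beta y,\partial_\alpha\vec b\rangle
-\tfrac12\big(\partial_\alpha G_{\beta3}-\partial_\beta G_{\alpha3}\big).$$
Symmetrizing gives $[(T_\alpha)_{\beta3}]_{\alpha,\beta}=\sym((\nabla y)^T\nabla\vec b)$. This matrix vanishes a.e.\ exactly when $\cI_G(y)=0$.

\medskip

{\bf 3.} Under (ii), the system \eqref{frame} gives $0=\partial_1\partial_2Q-\partial_2\partial_1Q=Q\cR$, so $\cR=0$.

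Conversely, let $\cR=0$. This is the integrability condition of \eqref{frame}. As $\Omega$ is simply connected, the Frobenius theorem gives a smooth solution $Q$ equal to $A$ at a chosen point. By \eqref{LC}, $QG^{-1}Q^T$ is constant, so $QA^{-1}\in SO(3)$ throughout $\Omega$. In particular, $Q$ and $\nabla Q$ are bounded. Finally, $\partial_1(Qe_2)=Q\Gamma_1e_2=Q\Gamma_2e_1=\partial_2(Qe_1)$, so the first two columns of $Q$ form a gradient $\nabla y$. This $y$ is admissible with frame $Q$, and $\cI_G(y)=0$ by Step 2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} K. Bhattacharya, M. Lewicka and M. Sch\"affner, \emph{Plates with incompatible prestrain}, Arch. Ration. Mech. Anal. 221 (2016), 143--181. Theorem numbers refer to arXiv:1401.1609.

\bibitem{Borken} M. Borken, \emph{A characterization of submanifolds of $\R^{m\times n}$ satisfying optimal rigidity estimates}, arXiv:2609.13218.

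\bibitem{Conti} S. Conti, \emph{Lecture notes on geometric rigidity and Korn's inequality in elasticity}, arXiv:2612.14730.

\bibitem{CDM} S. Conti, G. Dolzmann and S. M\"uller, \emph{Uniform $W^{2,m}$ approximation of almost isometric maps}, arXiv:2609.37249.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KMS} R. Kupferman, C. Maor and A. Shachar, \emph{Reshetnyak rigidity for Riemannian manifolds}, Arch. Ration. Mech. Anal. 231 (2019), 367--408.

\bibitem{KS} R. Kupferman and J. P. Solomon, \emph{A Riemannian approach to reduced plate, shell, and rod theories}, J. Funct. Anal. 266 (2014), 2989--3039.

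\bibitem{LP} M. Lewicka and M. R. Pakzad, \emph{Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics}, ESAIM Control Optim. Calc. Var. 17 (2011), 1158--1173.

\bibitem{MS} C. Maor and A. Shachar, \emph{On the role of curvature in the elastic energy of non-Euclidean thin bodies}, J. Elasticity 134 (2019), 149--173.

\bibitem{MMS} M. G. Mora, S. M\"uller and M. G. Schultz, \emph{Convergence of equilibria of planar thin elastic beams}, Indiana Univ. Math. J. 56 (2007), 2413--2438.

\bibitem{PG} D. Padilla-Garza, \emph{Dimension reduction through Gamma convergence for general prestrained thin elastic sheets}, arXiv:2002.07018.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\end{thebibliography}

\end{document}
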